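\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Refl}{Refl}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\image}{\mathord{\text{``}}}
\newcommand{\cat}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title{Stationary Reflection from a Guiding Generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Hayut and Unger that stationary
reflection at $\aleph_{\omega+1}$ is consistent relative to a cardinal $\kappa$
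which is $\kappa^+$-$\Pi^1_1$-subcompact. We use Prikry forcing with interleaved
collapses, adding one Cohen subset of $\kappa^+$ alongside each collapse.
\end{abstract}
\maketitle

\section{Introduction}

Stationary reflection is a basic compactness principle for regular cardinals. It
is especially hard to arrange at the successor of a singular cardinal, and the
first such successor is the subject of this paper.

\begin{definition}
Let $\lambda$ be a regular cardinal. Subsets $S_0,\dots,S_{k-1}$ of $\lambda$
\emph{reflect simultaneously} at $\delta<\lambda$ if $\cf\delta>\omega$ and each
$S_i\cap\delta$ is stationary in $\delta$. The principle $\Refl(\lambda)$ says
that each stationary subset of $\lambda$ reflects at some point.
\end{definition}

Magidor \cite{Magidor1982} obtained $\Refl(\aleph_{\omega+1})$ from infinitely
many supercompact cardinals. Hayut and Unger \cite{HU} showed that one cardinal
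with a small fragment of supercompactness is enough (see Definition
\ref{def: subcompact}).

\begin{theorem}[Hayut--Unger]\label{thm: main}
If $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact, then there is a generic extension
in which $\kappa=\aleph_\omega$ and any finitely many stationary subsets of
$\aleph_{\omega+1}$ reflect simultaneously. In particular,
$\Refl(\aleph_{\omega+1})$ holds there.
\end{theorem}

We give a simpler proof of this theorem. We also reprove, without $\GCH$, the
general preservation theorem from which they derive it (Theorem
\ref{thm: preservation}).

After Prikry forcing at $\kappa$, the ordinals below $\kappa^+$ which had
cofinality $\kappa$ form a nonreflecting stationary set. Cummings, Foreman and
Magidor \cite[Section 11]{CFM} showed that reflection holds off this set if
$\kappa$ was $\kappa^+$-supercompact. The problem is to make the set
nonstationary without creating new nonreflecting sets.

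The earlier solutions start from the forcing which shoots a club through its
complement in the Prikry extension. Hayut and Unger study the image of that
forcing in an iterated ultrapower. They construct a second Prikry type forcing,
whose conditions are labelled trees, and they prove a mutual genericity theorem
and an intersection theorem for the iterates. They point out that the explicit
description of the second forcing can be bypassed, but the iteration remains
essential, as it does in the extension of their method in \cite{BHU}. Recently
Oren \cite{Oren} removed the iterated ultrapowers in order to reach uncountable
cofinalities, which we do not treat. Oren's conditions carry names for closed
sets, and the proof goes through the closure of an associated term forcing and a
fusion argument for the Strong Prikry Property. The resulting poset is then
combined with a collapsing poset, and the Strong Prikry Property is proved for the
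combination.

Our proof uses no club shooting forcing, no term forcing and no iterated
ultrapower. We take the usual Prikry forcing with interleaved collapses and put a
copy of $\Add(\kappa^+,1)$ next to each collapse. The collapses already require a
guiding generic and a Prikry lemma, and we let the same two lemmas cover the Cohen
coordinates. The new observation is that the bad set can be destroyed by the
choice of the guiding generic. An ultrapower embedding $j$ is discontinuous at
each $\gamma$ of cofinality $\kappa$, and this leaves room to make the guiding
Cohen set bounded in $j(\gamma)$ for club many such $\gamma$. Then all but
finitely many of the generic Cohen sets are bounded in $\gamma$. So the common
limit points of the Cohen sets form a club which avoids these $\gamma$.

Several ingredients are borrowed. Interleaving collapses with a Prikry sequence
goes back to Magidor \cite{Magidor1977}, and guiding generics to Woodin; see
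\cite{Cummings,Gitik}. Our guiding generic is built by a variant of Woodin's
construction of a generic filter over an ultrapower from a diamond sequence, which
is presented by Benhamou and Goldberg \cite[Section 3.1]{BG}. The idea of adding
infinitely many Cohen sets, and reflecting the trace of a stationary set in the
extension by finitely many of them, is from \cite{HU}. So are Lemmas
\ref{lem: measurable}, \ref{lem: reflection} and \ref{lem: indestructible} on
subcompactness, whose proofs we include. Apart from textbook material, we quote
only two facts of Shelah about approachability (Fact \ref{fact: Shelah}).

Section \ref{sec: Prikry} develops the forcing. Section \ref{sec: subcompact}
collects what we need about the large cardinal, and Section \ref{sec: reflection}
contains the proof of Theorem \ref{thm: main}. Stronger conditions are smaller,
and a poset is $\lambda$-closed if decreasing sequences of length less than
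$\lambda$ have lower bounds. We write $S^\mu_\theta$, $S^\mu_{\leq\theta}$ and
$S^\mu_{<\theta}$ for the sets of limit ordinals below $\mu$ of the indicated
cofinalities.

\section{Prikry forcing}\label{sec: Prikry}

Throughout this section $\mathcal U$ is a normal ultrafilter on a measurable
cardinal $\kappa$, and $\diamondsuit(S^{\kappa^+}_\kappa)$ holds. In particular
$|H(\kappa^+)|=\kappa^+$. ``Almost all'' refers to $\mathcal U$, and
$J\in\mathcal U$ is the set of inaccessible cardinals below $\kappa$.

Let $\mathbb A=\Add(\kappa^+,1)$ be the set of functions from an ordinal below
$\kappa^+$ into $2$, ordered by reverse inclusion. For
$\alpha\in J\cup\{\omega\}$ let
\[\mathbb B_\alpha=\Col(\alpha^+,{<}\kappa)\times\mathbb A.\]
This poset is a subset of $H(\kappa^+)$, and the union of a chain of at most
$\alpha$ conditions is a condition. Unions in a product are always taken
coordinatewise.

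\subsection{The guiding generic}

\begin{lemma}\label{lem: guide}
There are a sequence $\langle F_\gamma\mid\gamma<\kappa^+\rangle$ in
$\prod_{\alpha\in J}\mathbb B_\alpha$ and a club $E\subseteq\kappa^+$ with the
following properties.
\begin{enumerate}
\item\label{g: decreasing} If $\xi<\gamma$, then
$F_\gamma(\alpha)\leq F_\xi(\alpha)$ for almost all $\alpha$.
\item\label{g: generic} Let $n<\omega$ and $a\in\mathbb A^n$, and let
$D_\alpha\subseteq\mathbb A^n\times\mathbb B_\alpha$ be dense open for each
$\alpha\in J$. Then there are $a'\leq a$ and $\gamma<\kappa^+$ such that
$(a',F_\gamma(\alpha))\in D_\alpha$ for all $\alpha\in J$.
\item\label{g: zero} If $\gamma\in E\cap S^{\kappa^+}_\kappa$ and $\alpha\in J$,
then the Cohen coordinate of $F_{\gamma+1}(\alpha)$ has domain $\gamma$ and is
eventually zero.
\end{enumerate}
\end{lemma}

Clause (\ref{g: decreasing}) and the case $n=0$ of (\ref{g: generic}) say that the
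sequence generates a generic filter over the ultrapower. This much is Woodin's
construction. We add the factor $\mathbb A^n$ and clause (\ref{g: zero}).

\begin{proof}
Fix a bijection $h\colon\kappa^+\to H(\kappa^+)$. By diamond there are sets
$X_\gamma\subseteq h\image\gamma$, for $\gamma<\kappa^+$, such that every
$X\subseteq H(\kappa^+)$ satisfies $X\cap h\image\gamma=X_\gamma$ for stationarily
many $\gamma\in S^{\kappa^+}_\kappa$.

Let each $F_0(\alpha)$ be trivial. At a limit $\gamma$, fix a surjection
$e\colon\kappa\to\gamma$. Let $F_\gamma(\alpha)$ be the union of
$\{F_\xi(\alpha)\mid\xi\in e\image\alpha\}$ if this set is a chain, and let it be
trivial otherwise. By normality the first case occurs for almost all $\alpha$, so
(\ref{g: decreasing}) is maintained.

Given $F_\gamma$, call $\langle(a_\alpha,b_\alpha)\mid\alpha\in J\rangle$ a
\emph{solution at $\gamma$} if the $a_\alpha$ form a decreasing sequence in some
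$\mathbb A^n$, and for all $\alpha\in J$,
\[b_\alpha\leq F_\gamma(\alpha)\quad\text{and}\quad
(\alpha,a_\alpha,b_\alpha)\in X_\gamma.\]
Choose a solution if there is one, and otherwise let $b_\alpha=F_\gamma(\alpha)$.
Obtain $F_{\gamma+1}(\alpha)$ from $b_\alpha$ by extending its Cohen coordinate
with zeros to length $\gamma$, if it is shorter than that. This completes the
construction.

For $X\subseteq H(\kappa^+)$, take a continuous increasing chain
$\langle N_\gamma\mid\gamma<\kappa^+\rangle$ of elementary submodels of a large
$H(\chi)$, each of size $\kappa$, with $\kappa\cup\gamma\subseteq N_\gamma$ and
${}^{<\kappa}N_\gamma\subseteq N_{\gamma+1}$, such that $h$, $X$ and the sequence
just constructed belong to $N_0$. Let $E_X$ be the club of $\gamma$ with
$N_\gamma\cap\kappa^+=\gamma$. Suppose that $\gamma\in E_X$ has cofinality
$\kappa$. Then $N_\gamma$ is closed under sequences of length less than $\kappa$,
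and $N_\gamma\cap H(\kappa^+)=h\image\gamma$. Each $F_\gamma(\alpha)$ is trivial
or is the union of fewer than $\kappa$ elements of $N_\gamma$, so it belongs to
$N_\gamma$. Since $X_\gamma\subseteq N_\gamma$, each $b_\alpha$ chosen at stage
$\gamma$ belongs to $N_\gamma$ as well. Its Cohen coordinate is therefore shorter
than $\gamma$. So $E=E_\emptyset$ satisfies (\ref{g: zero}).

For (\ref{g: generic}), let
\[X=\{(\alpha,a',b)\mid\alpha\in J,\ a'\leq a,\ (a',b)\in D_\alpha\},\]
and take $\gamma\in E_X$ of cofinality $\kappa$ with $X_\gamma=X\cap N_\gamma$. We
can build a solution at $\gamma$ by recursion on $\alpha\in J$. Indeed, the union
of the earlier $a_\beta$ belongs to $N_\gamma$, and so does $F_\gamma(\alpha)$. By
the density of $D_\alpha$ and elementarity, there is
$(\alpha,a_\alpha,b_\alpha)\in X\cap N_\gamma$ with $a_\alpha$ below that union and
$b_\alpha\leq F_\gamma(\alpha)$.

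So a solution was chosen at stage $\gamma$. Let $a'$ be the union of its
$a_\alpha$, which is a condition because $\mathbb A^n$ is $\kappa^+$-closed. As
$X_\gamma\subseteq X$ and the $D_\alpha$ are open, $a'\leq a$ and
$(a',F_{\gamma+1}(\alpha))\in D_\alpha$ for all $\alpha\in J$.
\end{proof}

Fix such a sequence and such a club. An \emph{upper part} is a function
$F_\gamma\restriction A$, where $\gamma<\kappa^+$, $A\subseteq J$ and
$A\in\mathcal U$. For upper parts, $F'\leq F$ means that
$\dom F'\subseteq\dom F$ and $F'(\alpha)\leq F(\alpha)$ for all
$\alpha\in\dom F'$. We write $F/\xi$ for the restriction of $F$ to the ordinals
above $\xi$.

\begin{lemma}\label{lem: diagonal}
Given upper parts $F^\xi$ for $\xi<\kappa$, there is an upper part $F$ such that
$F/\xi\leq F^\xi$ for all $\xi$. In particular, any fewer than $\kappa$ upper
parts have a common lower bound.
\end{lemma}
\begin{proof}
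Take $\gamma<\kappa^+$ above the indices of all the $F^\xi$. Restrict $F_\gamma$
to the diagonal intersection of the sets
$\{\alpha\in\dom F^\xi\mid F_\gamma(\alpha)\leq F^\xi(\alpha)\}\in\mathcal U$.
\end{proof}

\subsection{The forcing}

\begin{definition}
A \emph{stem} of length $n$ is a sequence
$x=\langle(\rho_i,c_i,a_i)\mid i\leq n\rangle$ such that:
\begin{enumerate}
\item $\rho_0=\omega$, and $\rho_1<\dots<\rho_n$ belong to $J$. We call the
$\rho_i$ the \emph{Prikry points} of $x$.
\item $(c_i,a_i)\in\mathbb B_{\rho_i}$ for $i\leq n$, and
$c_i\in\Col(\rho_i^+,{<}\rho_{i+1})$ for $i<n$.
\end{enumerate}
For stems, $y\leq x$ means that they have the same Prikry points and that $y$
extends $x$ in each collapse and Cohen coordinate.

A condition in $\mathbb P$ is a pair $(x,F)$, where $x$ is a stem as above and $F$
is an upper part with $\min\dom F>\rho_n$. Its length is $\len x=n$. We let
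$(y,F')\leq(x,F)$ if $F'\leq F$, $y\restriction(n+1)\leq x$, and each further
triple $(\rho,c,a)$ of $y$ satisfies $\rho\in\dom F$ and $(c,a)\leq F(\rho)$.
\end{definition}

The stems with Prikry points $s=\langle\rho_i\mid i\leq n\rangle$ form the
$\sigma$-closed poset
\[\mathbb S_s=\mathbb L_s\times\Col(\rho_n^+,{<}\kappa)\times\mathbb A^{n+1},
\qquad\text{where }\ \mathbb L_s=\prod_{i<n}\Col(\rho_i^+,{<}\rho_{i+1}).\]
A set of stems is \emph{dense} or \emph{open} if it is so in every $\mathbb S_s$.
When $s$ is understood we write a stem as $(c,a)$, where $c$ lists the collapse
coordinates and $a\in\mathbb A^{n+1}$.

We say that a stem $x$ \emph{forces} $\varphi$ if some condition $(x,F)$ does. The
set of stems which force $\varphi$ is open. For a set $Z$ of stems let
\[\partial Z=\{x\mid\text{for some upper part }F,\
x\cat(\alpha,F(\alpha))\in Z\text{ for almost all }\alpha\}.\]
Here $x\cat(\alpha,F(\alpha))$ is a stem for all sufficiently large
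$\alpha\in\dom F$.

\begin{lemma}\label{lem: derivative}
Let $Z$ and $Z'$ be open sets of stems.
\begin{enumerate}
\item\label{d: union} $\partial Z$ is open, and
$\partial(Z\cup Z')=\partial Z\cup\partial Z'$.
\item\label{d: dense} If $Z$ is dense, then so is $\partial Z$.
\item\label{d: steps} If $x\in\partial^kZ$, then there is a condition $(x,F)$ all
of whose extensions of length $\len x+k$ have their stems in $Z$.
\item\label{d: force} If $Z$ is the set of stems which force $\varphi$, then
$\partial Z\subseteq Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause (\ref{d: union}) holds because $Z$ is open and $\mathcal U$ is an
ultrafilter.

For (\ref{d: dense}), let $(c,a)$ be a stem of length $n$. For all sufficiently
large $\alpha\in J$, the set
\[D_\alpha=\{(a',b)\mid(c',a')\cat(\alpha,b)\in Z\text{ for some }c'\leq c\}\]
is dense open in $\mathbb A^{n+1}\times\mathbb B_\alpha$. Lemma
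\ref{lem: guide}(\ref{g: generic}) gives $a'\leq a$ and $\gamma$ such that
$(a',F_\gamma(\alpha))\in D_\alpha$ for these $\alpha$. The witness $c'$ for
$\alpha$ lies in $V_\alpha$, so by normality one $c'$ works for almost all
$\alpha$. Then $(c',a')\in\partial Z$.

For the last two clauses, suppose that we are given a condition
$p_\alpha=(x\cat(\alpha,F(\alpha)),F^\alpha)$ for almost all $\alpha$. By Lemma
\ref{lem: diagonal} there is $F^*\leq F$, defined only at such $\alpha$, with
$F^*/\alpha\leq F^\alpha$ for all of them. An extension of $(x,F^*)$ whose first
new Prikry point is $\alpha$ then extends $p_\alpha$. This gives (\ref{d: steps})
by induction on $k$. It also gives (\ref{d: force}), since the extensions with a
new Prikry point are dense below $(x,F^*)$.
\end{proof}

\begin{lemma}[Prikry lemma]\label{lem: Prikry}
Let $X$ be an open set of stems with $\partial X\subseteq X$. If every condition
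has an extension whose stem is in $X$, then $X$ is dense.
\end{lemma}
\begin{proof}
Let $Y$ be the open set of stems with no extension in $X$. Then $X\cup Y$ is dense
open. By Lemma \ref{lem: derivative}, so is each of the sets
\[\partial^k(X\cup Y)=\partial^kX\cup\partial^kY\subseteq X\cup\partial^kY.\]
Suppose that $Y\neq\emptyset$. By $\sigma$-closure some $x\in Y$ lies in all these
sets, so $x\in\partial^kY$ for every $k$. By Lemmas
\ref{lem: derivative}(\ref{d: steps}) and \ref{lem: diagonal}, there is a single
condition $(x,F)$ all of whose extensions have their stems in $Y$. This
contradicts the hypothesis.
\end{proof}

\begin{corollary}\label{cor: Prikry}
Let $\varphi$ be a statement of the forcing language, and let $\dot\beta$ be a
name for an ordinal below $(\kappa^+)^V$. The following sets are dense open:
\begin{enumerate}
\item\label{c: decide} the set of stems which force $\varphi$ or force
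$\neg\varphi$;
\item\label{c: bound} the set of stems which force $\dot\beta<\check\beta$ for
some $\beta<\kappa^+$.
\end{enumerate}
\end{corollary}
\begin{proof}
We only need to check that $\partial X\subseteq X$ for these sets $X$. For the
first, use Lemma \ref{lem: derivative}(\ref{d: union}) and (\ref{d: force}). For
the second, replace the bounds forced by the stems $x\cat(\alpha,F(\alpha))$ with
their supremum, which is below $\kappa^+$, and use Lemma
\ref{lem: derivative}(\ref{d: force}).
\end{proof}

\subsection{The generic extension}

Let $G\subseteq\mathbb P$ be generic. It determines a sequence
$\langle\rho_n\mid n<\omega\rangle$ cofinal in $\kappa$, and we put
$s_n=\langle\rho_i\mid i\leq n\rangle$. The first $n$ collapse coordinates and the
first $n+1$ Cohen coordinates of the conditions in $G$ of length at least $n$ give
filters
\[L_n\subseteq\mathbb L_{s_n}\qquad\text{and}\qquad H_n\subseteq\mathbb A^{n+1}.\]
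Both are $V$-generic, since these coordinates can be extended freely.

If $(x,F)\in G$ and $n\geq\len x$, then $G$ contains an extension of $(x,F)$ of
length exactly $n$. Namely, take any $(y,F')\leq(x,F)$ in $G$ of length at least
$n$, and \emph{truncate} it to $(y\restriction(n+1),F/\rho_n)$.

\begin{lemma}\label{lem: cardinals}
Every bounded subset of $\kappa$ in $V[G]$ belongs to some $V[L_n]$. In $V[G]$,
$\kappa=\aleph_\omega$ and $(\kappa^+)^V=\aleph_{\omega+1}$.
\end{lemma}
\begin{proof}
Let $\mu<\kappa$, and let $X_\xi$ be a dense open set of stems for each $\xi<\mu$.
Consider a condition $(x,F)$ of length $n$, with Prikry points $s$, whose last
Prikry point $\rho$ is at least $\mu$. Such conditions are dense. Write
$\mathbb S_s=\mathbb L_s\times\mathbb T$ and $x=(\ell_0,t_0)$. Then
$|\mathbb L_s|\leq\rho$ and $\mathbb T$ is $\rho^+$-closed. Treating the pairs in
$\mu\times\mathbb L_s$ one at a time, we find $t\leq t_0$ such that each set
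\[Y_\xi=\{\ell\in\mathbb L_s\mid(\ell,t)\in X_\xi\}\]
is dense in $\mathbb L_s$.

Given a name $\dot z$ for a subset of $\mu$, apply this with $X_\xi$ the set of
stems which decide ``$\xi\in\dot z$''. By Lemma \ref{lem: diagonal} there is one
$F'\leq F$ such that $((\ell,t),F')$ decides ``$\xi\in\dot z$'' whenever
$\ell\in Y_\xi$. Let $q=((\ell_0,t),F')$. If $q\in G$, then $((\ell,t),F')\in G$
for all $\ell\in L_n$, so $\dot z^G$ can be computed from $L_n$. This proves the
first assertion.

For $m>n$, the poset $\mathbb L_{s_m}$ is the product of a poset of size at most
$\rho_n$ and a $\rho_n^+$-closed poset. So it preserves $\rho_n^+$, and it
collapses the cardinals strictly between $\rho_n^+$ and $\rho_{n+1}$. It follows
that $\kappa=\aleph_\omega$ in $V[G]$.

If $\kappa^+$ were collapsed, its new cofinality would be some $\mu<\kappa$. Given
a name $\dot f$ for a function from $\mu$ to $\kappa^+$, repeat the argument with
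$X_\xi$ the set of stems which force a bound on $\dot f(\xi)$. At most $\rho$
bounds occur, and the resulting $q$ forces that their supremum bounds $\dot f$.
\end{proof}

\begin{lemma}\label{lem: club}
$(S^{\kappa^+}_\kappa)^V$ is nonstationary in $V[G]$.
\end{lemma}
\begin{proof}
Let $g_n\colon\kappa^+\to2$ be the generic function on the $n$th Cohen coordinate,
and let $C_n$ be the club of limit points of $g_n^{-1}\{1\}$. Since $\kappa^+$ is
regular in $V[G]$, the set $E\cap\bigcap_{n}C_n$ is a club. Let $\gamma\in E$ have
cofinality $\kappa$ in $V$. By density, some $(x,F)\in G$ has
$F\leq F_{\gamma+1}$. For $n>\len x$, the function $g_n$ extends the Cohen
coordinate of $F_{\gamma+1}(\rho_n)$. So $\gamma\notin C_n$ by Lemma
\ref{lem: guide}(\ref{g: zero}).
\end{proof}

Finally, we need to preserve some small stationary sets. Let $\mu$ be regular and
uncountable. A set $T\subseteq\mu$ belongs to the approachability ideal $I[\mu]$
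if there are bounded sets $z_\xi\subseteq\mu$, for $\xi<\mu$, and a club
$C\subseteq\mu$ with the following property. Each $\beta\in T\cap C$ is singular
and has a cofinal subset of order type $\cf\beta$ whose proper initial segments
all lie in $\{z_\xi\mid\xi<\beta\}$. This is a $\mu$-complete, possibly improper,
ideal.

\begin{fact}[Shelah \cite{Shelah1979,Shelah1991}; see \cite{Eisworth}]
\label{fact: Shelah}
Let $\theta<\mu$ be infinite regular cardinals.
\begin{enumerate}
\item\label{s: closed} If $T\in I[\mu]$ is a stationary subset of
$S^\mu_{\leq\theta}$, then $T$ remains stationary in $\mu$ after any
$\theta^+$-closed forcing.
\item\label{s: successor} $S^{\mu^+}_{<\mu}\in I[\mu^+]$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem: small}
Let $q\in\mathbb P$ have last Prikry point $\rho$, and let $\mu$ be regular with
$\rho<\mu<\kappa$. If $T\in I[\mu]$ is a stationary subset of $S^\mu_{\leq\rho}$,
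then $q$ forces that $\cf\mu>\omega$ and that $T$ is stationary in $\mu$.
\end{lemma}
\begin{proof}
Let $q\in G$ and $n=\len q$. By Lemma \ref{lem: cardinals}, it is enough to check
the conclusion in $V[L_m]$ for $m>n$. Write
$\mathbb L_{s_m}=\mathbb L_{s_n}\times\mathbb R$, where $\mathbb R$ is
$\rho^+$-closed. After forcing with $\mathbb R$ we have $\cf\mu>\rho$, and $T$ is
stationary by Fact \ref{fact: Shelah}(\ref{s: closed}). The poset
$\mathbb L_{s_n}$ has size at most $\rho$, so it preserves both properties.
\end{proof}

\section{Subcompact cardinals}\label{sec: subcompact}

The following notion is due to Neeman and Steel \cite{NS}. We use the name it has
in \cite{HU}.

\begin{definition}\label{def: subcompact}
A cardinal $\kappa$ is \emph{$\kappa^+$-$\Pi^1_1$-subcompact} if, whenever
$A\subseteq H(\kappa^+)$ and a $\Pi^1_1$-statement $\Phi$ holds in
$\langle H(\kappa^+),\in,A\rangle$, there is an elementary embedding
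\[\pi\colon\langle H(\rho^+),\in,B\rangle\to\langle H(\kappa^+),\in,A\rangle\]
with critical point $\rho<\kappa$ such that $\Phi$ holds in
$\langle H(\rho^+),\in,B\rangle$.
\end{definition}

Here $\pi(\rho)=\kappa$, and $\rho$ is measurable, as witnessed by
$\{X\subseteq\rho\mid\rho\in\pi(X)\}$. By coding, we may allow finitely many
predicates and require finitely many given elements of $H(\kappa^+)$ to be in the
range of $\pi$.

\begin{lemma}\label{lem: measurable}
If $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact, then it is measurable.
\end{lemma}
\begin{proof}
``The largest cardinal is not measurable'' is a $\Pi^1_1$-statement, and it fails
in $H(\rho^+)$ for every $\rho$ as in the definition.
\end{proof}

\begin{lemma}\label{lem: reflection}
Let $\kappa$ be $\kappa^+$-$\Pi^1_1$-subcompact and $\theta<\kappa$. Any finitely
many stationary subsets of $S^{\kappa^+}_{\leq\theta}$ reflect simultaneously at a
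point of cofinality $\rho^+$, for some regular $\rho$ with $\theta<\rho<\kappa$.
\end{lemma}
\begin{proof}
Call the sets $S_i$. Their stationarity is a $\Pi^1_1$-statement. So there is an
embedding $\pi$ with $\theta$ in its range, whence $\theta<\rho$, such that each
$\pi^{-1}S_i$ is a stationary subset of $S^{\rho^+}_{\leq\theta}$. The function
$e(\xi)=\sup_{\eta<\xi}(\pi(\eta)+1)$ is increasing and continuous, and it maps
$\rho^+$ cofinally into $\delta=\sup\pi\image\rho^+$. It agrees with $\pi$ at
limit ordinals of cofinality less than $\rho$. Hence each $S_i\cap\delta$ is
stationary in $\delta$.
\end{proof}

\section{Stationary reflection at $\aleph_{\omega+1}$}\label{sec: reflection}

We first show that reflection at the successor of a measurable cardinal can be
moved to $\aleph_{\omega+1}$, provided that it holds after adding a Cohen set. We
then obtain this hypothesis from subcompactness.

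\begin{theorem}\label{thm: preservation}
Let $\kappa$ be measurable and $S\subseteq S^{\kappa^+}_{<\kappa}$. Suppose that
$\Add(\kappa^+,1)$ forces:
\begin{itemize}
\item[$(*)$] For every regular $\theta<\kappa$, any finitely many stationary
subsets of $S\cap S^{\kappa^+}_{\leq\theta}$ reflect simultaneously at a point
whose cofinality $\mu$ satisfies $\theta<\mu<\kappa$ and
$S^\mu_{\leq\theta}\in I[\mu]$.
\end{itemize}
Then there is a generic extension in which $\kappa=\aleph_\omega$,
$(\kappa^+)^V=\aleph_{\omega+1}$, the set $(S^{\kappa^+}_\kappa)^V$ is
nonstationary, and any finitely many stationary subsets of $S$ reflect
simultaneously.
\end{theorem}

The corresponding theorem of \cite{HU} assumes $\GCH$, that
$S^\mu_\theta\in I[\mu]$ for all regular $\theta<\mu<\kappa$, and that
$\Add(\kappa^+,1)$ forces finite simultaneous reflection for subsets of $S$ at
arbitrarily high cofinalities below $\kappa$. These assumptions imply ours.

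\begin{proof}
First force with $\mathbb A=\Add(\kappa^+,1)$. This adds no $\kappa$-sequences, so
$\kappa$ remains measurable. The generic function $g$ gives the
$\diamondsuit(S^{\kappa^+}_\kappa)$-sequence
$\gamma\mapsto\{\xi<\gamma\mid g(\gamma+\xi)=1\}$. Indeed, given names $\dot X$
for a subset of $\kappa^+$ and $\dot C$ for a club, a decreasing $\kappa$-sequence
of conditions produces a condition whose domain $\gamma$ has cofinality $\kappa$,
which forces $\gamma\in\dot C$ and decides $\dot X\cap\gamma$. We can extend it to
code that value.

From now on $V$ denotes this extension. Every nonzero finite power of $\mathbb A$
is forcing equivalent to $\mathbb A$, so each $\mathbb A^{n+1}$ forces $(*)$ over
$V$. Force with the poset $\mathbb P$ of Section \ref{sec: Prikry}. By Lemmas
\ref{lem: cardinals} and \ref{lem: club}, only reflection remains to be proved.

Suppose that $p$ forces $\dot S_0,\dots,\dot S_{k-1}$ to be stationary subsets of
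$S$. We will find $q\leq p$ which forces them to reflect simultaneously. Take a
generic $G$ containing $p$. It serves only to locate $q$, which need not belong to
it.

Let $S_i^n$ be the set of $\beta\in S$ with $\cf^V\beta\leq\rho_n$ which are
forced into $\dot S_i$ by a condition of length $n$ in $G$. These sets increase
with $n$, and their union is $\dot S_i^G$. Fix $n\geq\len p$ such that $S_i^n$ is
stationary in $V[G]$ for all $i<k$. A stem of length $n$ has only $\kappa$ many
possible collapse parts. So for each $i$, stationarily many $\beta\in S^n_i$ are
witnessed by conditions with one and the same collapse part $c^i$. By truncating a
common extension, we find $((c,a^*),F^*)\leq p$ in $G$, of length $n$, with
$c\leq c^i$ for all $i<k$. Define the \emph{traces}
\[T_i=\{\beta\in S\mid\cf^V\beta\leq\rho_n\text{ and, for some }a\in H_n,
\text{ the stem }(c,a)\text{ forces }\beta\in\dot S_i\}.\]
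Each $T_i$ belongs to $V[H_n]$. It is stationary in $V[G]$ by the choice of $c$,
so it is stationary in the smaller model $V[H_n]$.

By $(*)$ in $V[H_n]$, the $T_i$ reflect simultaneously at some $\delta$ of
cofinality $\mu$, where $\rho_n<\mu<\kappa$ and $S^\mu_{\leq\rho_n}\in I[\mu]$.
Fix a continuous increasing cofinal map $e\colon\mu\to\delta$. The sets
\[\bar T_i=\{\xi\in S^\mu_{\leq\rho_n}\mid e(\xi)\in T_i\}\]
are stationary in $\mu$ and belong to $I[\mu]$. For $i<k$ and $\xi\in\bar T_i$
choose $a^{i,\xi}\in H_n$ and an upper part $F^{i,\xi}$ such that
\[((c,a^{i,\xi}),F^{i,\xi})\Vdash e(\xi)\in\dot S_i.\]
Since $H_n$ adds no $\kappa$-sequences of elements of $V$, the map $e$, the sets
$\bar T_i$ and this family of choices all belong to $V$, and have the stated
properties there.

Let $a$ be the union of $a^*$ and the $a^{i,\xi}$. It is a condition in
$\mathbb A^{n+1}$, because these are at most $\mu$ elements of the filter $H_n$.
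By Lemma \ref{lem: diagonal}, let $F$ be a lower bound of $F^*$ and the
$F^{i,\xi}$. Then $q=((c,a),F)$ extends $p$ and forces
$e\image\bar T_i\subseteq\dot S_i$ for all $i<k$. By Lemma \ref{lem: small}, it
also forces that $\cf\mu>\omega$ and that each $\bar T_i$ is stationary in $\mu$.
So $q$ forces that the $\dot S_i$ reflect simultaneously at $\delta$.
\end{proof}

\begin{remark}
As in \cite{HU}, a stationary $S$ remains stationary, although Theorem
\ref{thm: main} does not need this. The first step is $\kappa^+$-closed, so
consider $\mathbb P$. Let $\dot C$ name a club, and let $p$ be a condition whose
last Prikry point $\rho$ is so large that $S\cap S^{\kappa^+}_{\leq\rho}$ is
stationary. The extensions of $p$ with the same length and the same
$\mathbb L_s$-part form a $\rho^+$-closed poset $\mathbb R$. By the proof of Lemma
\ref{lem: cardinals}, for each $\xi<\kappa^+$ densely many conditions in
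$\mathbb R$ force a bound on $\min(\dot C\setminus\xi)$. From a chain of models as
in Lemma \ref{lem: guide}, take $N$ containing $\mathbb R$ and $\dot C$, with
$\beta=N\cap\kappa^+\in S\cap S^{\kappa^+}_{\leq\rho}$, which is closed under
sequences of length less than $\cf\beta$. Meet these dense sets for cofinally many
$\xi<\beta$, along a decreasing sequence in $\mathbb R\cap N$ of length
$\cf\beta$. A lower bound forces $\beta\in\dot C$.
\end{remark}

The last ingredient is a standard master condition argument; see \cite{Cummings}
for background.

\begin{lemma}\label{lem: indestructible}
If $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact, then there is a generic extension
in which it has this property both before and after further forcing with
$\Add(\kappa^+,1)$.
\end{lemma}
\begin{proof}
Let $\langle\mathbb Q_\alpha\mid\alpha\leq\kappa+1\rangle$ be the Easton support
iteration which forces with $\Add(\alpha^+,1)$ at each inaccessible
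$\alpha\leq\kappa$. A further copy of $\Add(\kappa^+,1)$ is absorbed by the last
stage. So it is enough to show that $\mathbb Q_{\kappa+1}$ preserves the property.

Let $\nu\leq\kappa$ be measurable. Then $\mathbb Q_\nu\subseteq V_\nu$ is
$\nu$-cc, and stage $\nu$ adds no $\nu$-sequences. Thus the $H(\nu^+)$ of the
extension by $\mathbb Q_{\nu+1}$ consists of the values of the
$\mathbb Q_\nu$-names in $H(\nu^+)$. Represent the conditions of
$\mathbb Q_{\nu+1}$ as pairs $(r,\dot a)\in H(\nu^+)$ with $r\in\mathbb Q_\nu$.
Then $\mathbb Q_{\nu+1}$ is definable over $H(\nu^+)$, and every subset of the new
$H(\nu^+)$ has a name $\dot X\subseteq H(\nu^+)$, consisting of pairs of a
$\mathbb Q_\nu$-name and a condition. By the usual recursion on formulas, the
forcing relation for each first order formula about the new structure
$\langle H(\nu^+),\in,\dot A,\dot X\rangle$ is first order definable over the old
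one, uniformly in $\nu$, $\dot A$ and $\dot X$. Quantifying over $\dot X$, we see
that for a $\Pi^1_1$-statement $\Phi$, the assertion ``$q$ forces $\Phi$ to hold
in $\langle H(\nu^+),\in,\dot A\rangle$'' is itself $\Pi^1_1$, uniformly in $\nu$.

Suppose that $q\in\mathbb Q_{\kappa+1}$ forces $\dot A$ and $\Phi$ to be a
counterexample to Definition \ref{def: subcompact}. In particular $q$ forces
$\Phi$. So in $V$ there is an elementary embedding
\[\pi\colon\langle H(\rho^+),\in,\dot B,\bar q\rangle\to
\langle H(\kappa^+),\in,\dot A,q\rangle\]
with critical point $\rho$, such that $\bar q\in\mathbb Q_{\rho+1}$ forces $\Phi$
to hold in $\langle H(\rho^+),\in,\dot B\rangle$. Take a generic
$G_\kappa\subseteq\mathbb Q_\kappa$ whose restriction $G_{\rho+1}$ contains
$\bar q$. The map $\pi$ is the identity on $\mathbb Q_\rho$, so
\[\{\pi(\dot a)^{G_\kappa}\mid(r,\dot a)\in G_{\rho+1}\}\]
is a directed subset of $\Add(\kappa^+,1)$ in $V[G_\kappa]$. It has size less than
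$\kappa$, so its union is a condition. Force below this condition to obtain
$G_{\kappa+1}$. Then $\pi\image G_{\rho+1}\subseteq G_{\kappa+1}$, and in
particular $q\in G_{\kappa+1}$. By the definability of forcing,
$\tau^{G_\rho}\mapsto\pi(\tau)^{G_\kappa}$ is an elementary embedding
\[\langle H(\rho^+)^{V[G_{\rho+1}]},\in,\dot B^{G_{\rho+1}}\rangle\to
\langle H(\kappa^+)^{V[G_{\kappa+1}]},\in,\dot A^{G_{\kappa+1}}\rangle\]
extending $\pi$. The structure on the left satisfies $\Phi$ in $V[G_{\rho+1}]$.
The rest of the iteration is closed up to the next inaccessible above $\rho$, so
it changes neither $H(\rho^+)$ nor its power set. Hence this embedding is as
required by Definition \ref{def: subcompact} in $V[G_{\kappa+1}]$, contrary to the
choice of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Pass to the extension given by Lemma \ref{lem: indestructible}. There $\kappa$ is
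measurable by Lemma \ref{lem: measurable}. By Lemma \ref{lem: reflection} and Fact
\ref{fact: Shelah}(\ref{s: successor}), $\Add(\kappa^+,1)$ forces $(*)$ for
$S=S^{\kappa^+}_{<\kappa}$. Apply Theorem \ref{thm: preservation}. In the
resulting model the old $S^{\kappa^+}_\kappa$ is nonstationary, so $S$ contains a
club in $\aleph_{\omega+1}$. Therefore any finitely many stationary subsets of
$\aleph_{\omega+1}$ reflect simultaneously.
\end{proof}

We have used a single measure throughout, and so our argument is confined to
countable cofinality.

\begin{question}
Can Cohen subsets of $\kappa^+$ be interleaved with Magidor forcing in the same
way, so as to give the theorems of \cite{Oren} on $\aleph_{\omega_1+1}$?
\end{question}

\end{document}
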